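\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.5cm]{geometry}
\numberwithin{equation}{section}
\newcommand{\vev}[1]{\langle #1\rangle}
\newcommand{\CR}{\mathcal{R}}

\title{Nonlinear Relativistic Brownian Motion in\\ Two Dimensional Rotating Fluid}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study a quark of finite mass driven by an arbitrary subcritical force through the fluid dual to a rotating BTZ black hole. We show that the end of the dual string obeys a local, nonlinear, relativistic Langevin equation. It holds for every smooth solution of the Nambu-Goto equations, with no expansion in the velocity, the acceleration or the inverse mass. Its random force is the equilibrium Hawking noise, read on a clock that depends on the trajectory. At leading order in $\alpha'$ the random-random force correlator is $12\alpha'/G^4$, where $G$ solves an ordinary differential equation along the trajectory. We also compute the leading third cumulant. The correlator gives the displacement square for any force history, and we work it out for a constant force and for a freely decelerating quark. The equation further implies a sharp bound on the speed at which a quark can be released, which is stronger than the usual speed limit.
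\end{abstract}

\section{Introduction}

The AdS/CFT correspondence describes an external quark in a strongly coupled plasma by a string that hangs into a black hole. The classical string gives the drag force~\cite{Herzog,Gubser}, and Hawking radiation on its worldsheet makes the end of the string move randomly~\cite{deBoer,SonTeaney}. For a slow quark one finds the linear Langevin equation
\begin{equation}
 \frac{dp}{dt}=-\gamma_0\,p+\CR(t),
\end{equation}
with friction coefficient $\gamma_0$ and random force $\CR$. The displacement square grows as $t^2$ at early times and as $2Dt$ at late times~\cite{UO}.

Atmaja~\cite{Atmaja} computed the displacement square in the two dimensional rotating fluid dual to the BTZ black hole~\cite{BTZ}. That calculation covers small fluctuations of a quark that moves at the terminal angular velocity, at which the drag vanishes. It leaves relativistic and nonlinear Brownian motion as open problems.

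Other work has mostly expanded around stationary strings. The factor $\gamma^3$ in the effective mass of~\cite{Atmaja} was confirmed in~\cite{Atmaja2}. Linear Langevin equations around the trailing string were derived in~\cite{Giecold,CKT}. In the BTZ background the quadratic kernels are known exactly, both for a static quark~\cite{Banerjee} and for a quark at constant velocity~\cite{Takeda}. Nonlinear terms have been computed to quartic order around the static string~\cite{Chakrabarty} and to cubic order around the trailing string~\cite{BuZhang}. In $\mathcal N=4$ plasma all cumulants of the momentum transfer are known for an infinitely heavy quark at constant velocity, and they have been used to build a Markovian evolution~\cite{RSW1,RSW2}.

Much less is known when the velocity changes. At zero temperature Mikhailov~\cite{Mikhailov} found the classical string for an arbitrary trajectory. Chernicoff, Garc\'{\i}a and G\"uijosa~\cite{CGG} deduced from it an equation of motion at finite mass, without noise, and thermal corrections were treated perturbatively in~\cite{GuijosaPedraza}. The noise has been computed for uniform acceleration in vacuum~\cite{Caceres,Fiol}, and its extension to a general worldline was posed as a problem in~\cite{Caceres}.

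In this paper we solve the problem for the rotating BTZ black hole, at finite temperature and finite mass and for an arbitrary subcritical force. Let $y$ be the rapidity of the quark relative to the fluid, and let $\sin\theta$ be the external force in units of its critical value. We show that
\begin{equation}\label{main}
 \cos\theta\;\dot y=\dot\theta+(B+\Gamma\sinh^2y)\sin\theta-\Gamma\sinh y\cosh y+\zeta ,
\end{equation}
where the dot is the derivative with respect to the proper time $s$ of the end of the string. The constants $B$ and $\Gamma$ are given in (\ref{constants}). The noise $\zeta$ has the correlator
\begin{equation}\label{main2}
 \vev{\zeta(s)\zeta(s')}=\frac{12\alpha'}{G(s,s')^4},\qquad
 \partial_s^2G=\frac14\left(b^2-1+2\dot b\right)G ,
\end{equation}
with $b=(B+\Gamma\sinh^2y)\cos\theta+\dot y\sin\theta$, and with $G=0$, $\partial_sG=1$ at $s=s'$. Equation (\ref{main}) is an identity of the classical string theory. Equation (\ref{main2}) is the leading order in $\alpha'$ and is exact in the trajectory and the mass. We derive them in sections~\ref{sec:motion} and~\ref{sec:noise}, where we also obtain the third cumulant of the noise. Section~\ref{sec:disp} applies them to the displacement square.

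\section{Gravity Setup}

We set the AdS radius to one. The BTZ metric is
\begin{equation}
 ds^2=-N^2dt^2+\frac{dr^2}{N^2}+r^2\Big(d\phi-\frac{J}{2r^2}dt\Big)^2,\qquad
 N^2=r^2-M+\frac{J^2}{4r^2},
\end{equation}
with $M=r_+^2+r_-^2$, $J=2r_+r_-$ and $0\le r_-<r_+$. Define
\begin{equation}
 w=\frac{r_-}{r_+},\qquad \gamma=\frac1{\sqrt{1-w^2}},\qquad a=\sqrt{r_+^2-r_-^2}=\frac{r_+}{\gamma}.
\end{equation}
Here $w$ is the terminal angular velocity, and the temperature is $T=a/2\pi\gamma$. We unwrap the angle $\phi$ and go to the rest frame of the fluid,
\begin{equation}
 \bar t=\gamma(t-w\phi),\qquad \bar x=\gamma(\phi-wt),\qquad R^2=r^2-r_-^2 ,
\end{equation}
in which
\begin{equation}\label{restframe}
 ds^2=-(R^2-a^2)\,d\bar t^{\,2}+\frac{dR^2}{R^2-a^2}+R^2d\bar x^2 .
\end{equation}

As in~\cite{deBoer,Atmaja}, the string has the Nambu-Goto action with tension $1/2\pi\alpha'$ and ends on a cutoff surface $R=R_c>a$. The kinetic mass of the quark is $m=R_c/2\pi\alpha'$. We do not assume that $R_c$ is large. We will use the constants
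\begin{equation}\label{constants}
 N_c=\sqrt{R_c^2-a^2},\qquad B=\frac{R_c}{N_c},\qquad \kappa=\frac{a}{N_c},\qquad \Gamma=B-\frac1B ,
\end{equation}
which satisfy $\kappa^2=B^2-1=B\Gamma$. The cutoff surface is flat, with Minkowski coordinates $\hat t=N_c\bar t$ and $\hat x=R_c\bar x$. If $e_r$ is its outward unit normal, (\ref{restframe}) gives
\begin{equation}\label{shape}
 \nabla_{\hat t}\,e_r=B\,\partial_{\hat t},\qquad \nabla_{\hat x}\,e_r=B^{-1}\partial_{\hat x}.
\end{equation}

An electric field on the cutoff surface exerts a force $F$ on the quark. Since $d\hat t\,d\hat x=R_cN_c\,dt\,d\phi$, the locally measured force is $F/R_cN_c$. We write its ratio to the string tension as
\begin{equation}\label{theta}
 \sin\theta=\frac{2\pi\alpha'F}{R_cN_c}.
\end{equation}
We take $F$ to be smooth and $|\theta|$ to be bounded away from $\pi/2$, so that the force is subcritical. The force is switched on at $s=0$. Before that time the quark is at rest in the fluid and the string is in the Hartle-Hawking state.

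\section{Nonlinear Motion}\label{sec:motion}

\subsection{Langevin Equation}

The velocity of the end of the string and the orthogonal direction in the cutoff surface are
\begin{equation}
 u=\cosh y\,\partial_{\hat t}+\sinh y\,\partial_{\hat x},\qquad
 e=\sinh y\,\partial_{\hat t}+\cosh y\,\partial_{\hat x}.
\end{equation}
We write $v=\tanh y$ for the local velocity and $\bar v=d\bar x/d\bar t=v/B$ for the coordinate velocity. From (\ref{shape}) and the orthonormality of $(u,e,e_r)$,
\begin{equation}\label{frame}
 \nabla_uu=\dot y\,e+h\,e_r,\qquad \nabla_ue=\dot y\,u-j\,e_r,\qquad \nabla_ue_r=h\,u+j\,e,
\end{equation}
where
\begin{equation}
 h=B+\Gamma\sinh^2y,\qquad j=-\Gamma\sinh y\cosh y .
\end{equation}

Let $\nu$ be the unit vector tangent to the worldsheet, orthogonal to $u$ and pointing into the string. The string pulls its end with the force $\nu/2\pi\alpha'$. The boundary condition says that the component of this force along the cutoff surface cancels the external force. Hence $\nu$ and the unit normal $n$ of the worldsheet are
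\begin{equation}
 \nu=-\cos\theta\,e_r-\sin\theta\,e,\qquad n=\cos\theta\,e-\sin\theta\,e_r .
\end{equation}
The ingoing null direction of the worldsheet is $\ell=u+\nu$. Differentiating it with (\ref{frame}) gives
\begin{equation}\label{dl}
 \nabla_u\ell=-b\,\ell+\big(\dot y\cos\theta-h\sin\theta-\dot\theta-j\big)\,n,\qquad
 b=h\cos\theta+\dot y\sin\theta .
\end{equation}

Let $K(X,X')=n\cdot\nabla_XX'$ be the extrinsic curvature of the worldsheet. The Nambu-Goto equation says that $K$ is traceless, that is, $K(u-\nu,\ell)=0$. Since $2u=\ell+(u-\nu)$, we have $n\cdot\nabla_u\ell=K(u,\ell)=\frac12K(\ell,\ell)$. Comparing with (\ref{dl}),
\begin{equation}\label{langevin}
 \boxed{\ \cos\theta\;\dot y=\dot\theta+h\sin\theta+j+\zeta,\qquad \zeta\equiv\tfrac12K(\ell,\ell).\ }
\end{equation}
This is equation (\ref{main}).

It remains to see why $\zeta$ is a noise. Choose null coordinates $(U,V)$ on the worldsheet, with $V$ constant on outgoing rays. Then $K_{UV}=0$ and the mixed Christoffel symbols vanish. The BTZ metric has constant curvature, so the Codazzi equation has no source and reduces to $\partial_UK_{VV}=0$. This is the conservation law familiar from the Pohlmeyer reduction~\cite{deVega}. Write $K_{VV}=Q(V)$. The vector $\ell$ is proportional to $\partial_V$, and $(u-\nu)\cdot\partial V=0$ implies $\ell\cdot\partial V=2\dot V$. Therefore
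\begin{equation}\label{chiral}
 \zeta(s)=2\,\dot V(s)^2\,Q\big(V(s)\big).
\end{equation}
The function $Q$ is carried unchanged along outgoing rays, so it is fixed by the initial state. The motion of the quark determines only which ray arrives at which time.

\subsection{Retarded Solution}

A string that is initially at rest has $Q=0$, so we set $\zeta=0$ for the mean trajectory. Given any solution of (\ref{langevin}) with $\zeta=0$, the whole string can be built by Mikhailov's method of ruling the worldsheet with null geodesics~\cite{Mikhailov}.

Lift the geometry to the hyperboloid $X^2=-1$ in $\mathbb R^{2,2}$ and let $X_0(s)$ be the end of the string. Consider
\begin{equation}\label{ruled}
 X(s,\lambda)=X_0(s)+\lambda\,\ell(s),\qquad \lambda\ge0 .
\end{equation}
In the embedding space (\ref{dl}) reads $\dot\ell=-b\,\ell-X_0$. Hence $\partial_sX=u-\lambda b\,\ell-\lambda X_0$ and $\partial_\lambda X=\ell$, and the induced metric is
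\begin{equation}\label{ws}
 ds^2_{\rm ws}=-f\,ds^2-2\,ds\,d\lambda,\qquad f=1-2b(s)\lambda+\lambda^2 .
\end{equation}
As in the vacuum case~\cite{Mikhailov,Hubeny}, it is locally AdS$_2$. The normal is $n(s)$, independent of $\lambda$, and
\begin{equation}\label{P}
 K_{\lambda\lambda}=K_{s\lambda}=0,\qquad K_{ss}=n\cdot\nabla_uu=\dot\theta+j\equiv P(s).
\end{equation}
Since $g^{ss}=0$, the trace of $K$ vanishes. The surface (\ref{ruled}) thus solves the Nambu-Goto equation and the boundary condition, and for $s\le0$ it is the co-rotating string. It is the classical string produced by the force $F$.

For $a=0$ we have $B=1$ and $\Gamma=0$, and (\ref{langevin}) becomes the one dimensional form of the equation of~\cite{CGG}. For a constant force the steady state satisfies $h\sin\theta=-j$, or
\begin{equation}\label{drag}
 \sin\theta=\frac{\Gamma\bar v}{1-\bar v^2},\qquad F=\frac{a^2}{2\pi\alpha'}\,\frac{\bar v}{1-\bar v^2}.
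\end{equation}
This is the known drag force~\cite{Herzog}. As $\theta$ ranges over $(-\pi/2,\pi/2)$, the velocity covers the whole timelike range $|\bar v|<1/B$ once.

To study a general force, define
\begin{equation}
 \tanh\vartheta=\sin\theta,\qquad Y=y-\vartheta,\qquad H=\tfrac12\left(B+B^{-1}\right).
\end{equation}
Then $h=H+\frac\Gamma2\cosh2y$ and $H^2-\Gamma^2/4=1$. The equation of motion becomes
\begin{equation}\label{Yeq}
 \dot Y=H\sinh\vartheta-\frac\Gamma2\sinh(2Y+\vartheta).
\end{equation}
At $e^{2Y}=2H/\Gamma$, which means $\tanh Y=B^{-2}$, the right hand side equals $-e^{-\vartheta}/2H$. This is negative for every $\vartheta$. The same argument applies with $(Y,\vartheta)\to(-Y,-\vartheta)$. Starting from rest, we therefore have $|\tanh Y|<B^{-2}$ at all times. In particular the solution exists for all $s$ and $y$ is bounded.

Whenever the force vanishes, $Y=y$. So after any force history the released quark obeys
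\begin{equation}\label{speed}
 |\bar v|<\Big(1-\frac{a^2}{R_c^2}\Big)^{3/2},
\end{equation}
whereas the usual condition that the end be timelike gives only the power $1/2$. The bound is sharp. The steady state (\ref{drag}) has $\tanh Y=\bar v/B$, which tends to $B^{-2}$ as the force becomes critical. By (\ref{Yeq}), $Y$ changes arbitrarily little if the force is then switched off quickly enough.

\section{Random-Random Force Correlator}\label{sec:noise}

\subsection{Hawking Radiation}

We first find the noise $\zeta_0$ of the undriven string. Here $b=B$ and $f=\rho^2-\kappa^2$ with $\rho=B-\lambda$. The horizon is at $\lambda_h=B-\kappa$ and has temperature $\kappa/2\pi$ with respect to $s$.

A small displacement $X\to X+\chi\,n$ has the standard quadratic action of a field of mass squared 2 in AdS$_2$,
\begin{equation}
 S^{(2)}=-\frac1{4\pi\alpha'}\int ds\,d\lambda\left[(\partial\chi)^2+2\chi^2\right].
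\end{equation}
To first order the direction $\partial_\lambda$ remains null and $K_{\lambda\lambda}=\partial_\lambda^2\chi$. Thus $\zeta_0=\frac12\partial_\lambda^2\chi$ at $\lambda=0$.

Define the retarded time by $d\sigma=ds+2\,d\lambda/f$, with $\sigma=s$ at $\lambda=0$. Substitution in the field equation shows that the ingoing and outgoing modes are
\begin{equation}
 (\rho-i\omega)\,e^{-i\omega s},\qquad (\rho+i\omega)\,e^{-i\omega\sigma}.
\end{equation}
The ingoing modes are linear in $\lambda$ and drop out of $\zeta_0$, so we do not need the reflection phase. Near the horizon $\chi/\sqrt{2\pi\alpha'}$ is a canonical massless field. This fixes the normalization of the outgoing part,
\begin{equation}
 \chi_{\rm out}=\int_0^\infty d\omega\,\sqrt{\frac{\alpha'}{2\omega(\omega^2+\kappa^2)}}\,
 \Big[(\rho+i\omega)e^{-i\omega\sigma}a_\omega+{\rm h.c.}\Big],
\end{equation}
with $[a_\omega,a^\dagger_{\omega'}]=\delta(\omega-\omega')$ and occupation number $(e^{2\pi\omega/\kappa}-1)^{-1}$. At fixed $s$,
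\begin{equation}
 \partial_\lambda^2\Big[(\rho+i\omega)e^{-i\omega\sigma}\Big]=-\frac{4i\omega(\omega^2+\kappa^2)}{f^2}\,e^{-i\omega\sigma}.
\end{equation}
Setting $\lambda=0$, where $f=1$, we obtain
\begin{equation}\label{eqnoise}
 \vev{\zeta_0(s)\zeta_0(0)}=2\alpha'\int_{-\infty}^\infty d\omega\,\frac{\omega(\omega^2+\kappa^2)}{1-e^{-2\pi\omega/\kappa}}\,e^{-i\omega s}
 =\frac{12\alpha'}{\left[\frac2\kappa\sinh\frac{\kappa(s-i0)}2\right]^4}.
\end{equation}
The integral of this correlator over $s$ is $2\alpha'\kappa^3$. The undriven problem is symmetric under $\bar x\to-\bar x$, and $\zeta_0$ is odd under this reflection. Hence $\zeta_0$ has no correction quadratic in the modes and no third cumulant.

\subsection{Arbitrary Trajectory}

Compare the driven string with the undriven string that has the same past. Take the outgoing ray that reaches the driven quark at time $s$. In appendix~\ref{app} we prove that on the worldsheet (\ref{ws}), for every subcritical force, this ray comes from outside the horizon of the initial equilibrium region. Without the force it would therefore have arrived at a finite time $\sigma(s)$. Both strings have the same $Q$ on this ray, and (\ref{chiral}) gives
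\begin{equation}\label{clock}
 \zeta(s)=\dot\sigma(s)^2\,\zeta_0\big(\sigma(s)\big).
\end{equation}
The function $\sigma(s)$ plays the role of the ray-tracing function of a moving mirror~\cite{FullingDavies}.

At leading order in $\alpha'$ we may compute $\sigma(s)$ on the mean worldsheet (\ref{ws}). Its outgoing rays obey the Riccati equation $\dot\lambda=-f/2$. This is solved by $\lambda=p/q$, where
\begin{equation}\label{pq}
 \dot p=\tfrac12(b\,p-q),\qquad \dot q=\tfrac12(p-b\,q).
\end{equation}
Eliminating $q$,
\begin{equation}\label{hill}
 \ddot p=\tfrac14\big(b^2-1+2\dot b\big)\,p .
\end{equation}

Let $p_\pm$ be the solutions that equal $e^{\pm\kappa s/2}/\sqrt\kappa$ for $s\le0$. Their Wronskian is one. The equilibrium ray with retarded time $\sigma$ has $p\propto Vp_--p_+$, where $V=e^{\kappa\sigma}$. It reaches the quark when $p=0$. Hence $V(s)=p_+/p_-$ and $\dot V=1/p_-^2$. It follows that
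\begin{equation}\label{Gdef}
 \frac{\frac2\kappa\sinh\frac{\kappa(\sigma(s)-\sigma(s'))}2}{\sqrt{\dot\sigma(s)\dot\sigma(s')}}
 =\frac{V(s)-V(s')}{\sqrt{\dot V(s)\dot V(s')}}
 =p_+(s)p_-(s')-p_-(s)p_+(s')\equiv G(s,s').
\end{equation}
As a function of $s$, $G$ is the solution of (\ref{hill}) with $G=0$ and $\partial_sG=1$ at $s=s'$. Combining (\ref{eqnoise}), (\ref{clock}) and (\ref{Gdef}),
\begin{equation}\label{noise}
 \boxed{\ \vev{\zeta(s)\zeta(s')}=\frac{12\alpha'}{\left[G(s,s')-i0\right]^4}.\ }
\end{equation}

The correlator depends only on the motion between $s'$ and $s$. Appendix~\ref{app} shows that $G>0$ for $s>s'$ and that the correlator is $O(e^{-2\kappa|s-s'|})$ at large separation. So no subcritical force can make the memory of the noise decay more slowly than in equilibrium.

It is useful to look at the heavy quark limit. Put $s=R_c\tau$, let a prime on $y$ denote $d/d\tau$, and send $R_c\to\infty$ at fixed $y(\tau)$. Then $\theta=y'/R_c+O(R_c^{-2})$ and $b=1+(a^2\cosh2y+y'^2)/2R_c^2+O(R_c^{-3})$. With $\CR=R_c^2\zeta/2\pi\alpha'$ and $G$ measured in units of $\tau$, we find
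\begin{gather}
 m\,y'=F+\frac{\mathcal P}{2\pi\alpha'}+\CR,\qquad \mathcal P=y''-a^2\sinh y\cosh y,\label{heavy}\\
 \vev{\CR(\tau_1)\CR(\tau_2)}=\frac{3}{\pi^2\alpha'\,G(\tau_1,\tau_2)^4},\qquad
 \partial_\tau^2G=\tfrac14\big(a^2\cosh2y+y'^2\big)G .\label{heavynoise}
\end{gather}
For constant $y$ the noise is thermal, with temperature $a\sqrt{1+v^2}/2\pi$ in the time $\bar t$, in agreement with~\cite{Takeda}. For $a=0$ and constant $y'$ it is the Unruh noise of~\cite{Caceres,Fiol}.

\subsection{Non-Gaussian Correction}

At the next order the clock $\sigma(s)$ fluctuates, and this makes the noise non-Gaussian. On any worldsheet we can let $\lambda$ be the affine parameter of the ingoing null curve that leaves the end at time $s$ with tangent $\ell$. The metric keeps the form $-f\,ds^2-2\,ds\,d\lambda$. At $\lambda=0$ we have $f=1$ and $\partial_\lambda f=-2b$, and the Gauss equation gives
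\begin{equation}\label{gauss}
 \partial_\lambda^2f=2+2\big(K_{ss}K_{\lambda\lambda}-K_{s\lambda}^2\big).
\end{equation}
By (\ref{P}), the first order correction to the right hand side is $2PK_{\lambda\lambda}$.

Consider the background ray that arrives at time $s$. At an earlier time $s'$ it has, by (\ref{pq}),
\begin{equation}\label{qdef}
 \lambda(s,s')=\frac{G(s,s')}{2\,q(s,s')},\qquad q(s,s')=\tfrac12b(s')\,G(s,s')-\partial_{s'}G(s,s').
\end{equation}
The Wronskian of the system (\ref{pq}) is constant, so two such rays satisfy
\begin{equation}\label{sep}
 \lambda(s,s')-\lambda(s_1,s')=\frac{G(s,s_1)}{2\,q(s,s')\,q(s_1,s')},\qquad
 \frac{\partial\lambda(s_1,s')}{\partial s_1}=\frac1{2\,q(s_1,s')^2}.
\end{equation}
On the ray arriving at $s_1$, equation (\ref{chiral}) then gives $K_{\lambda\lambda}=2\,q(s_1,s')^4\zeta(s_1)$. We integrate (\ref{gauss}) twice in $\lambda$ and change the integration variable to $s_1$. On the ray arriving at $s$ the result is
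\begin{equation}
 \delta f=-2\lambda\,\delta b(s')+\frac{P(s')}{q(s,s')}\int_{s'}^sds_1\,G(s,s_1)\,q(s_1,s')\,\zeta(s_1).
\end{equation}
Here $\delta b$ is the first order change of $b$, which is linear in $\zeta$ through (\ref{langevin}). Both $\delta b$ and $P$ vanish for $s'<0$.

During a time $ds'$ the perturbation moves the ray by $-\frac12\delta f\,ds'$. By (\ref{sep}) this changes its arrival time by $-q^2\delta f\,ds'$. So the ray that actually arrives at $s$ is the one that would have arrived at $s+\varepsilon(s)$, where
\begin{equation}\label{eps}
 \varepsilon(s)=\int_0^sds'\,q(s,s')\left[-G(s,s')\,\delta b(s')
 +P(s')\int_{s'}^sds_1\,G(s,s_1)\,q(s_1,s')\,\zeta(s_1)\right].
\end{equation}

Expanding (\ref{clock}), the second order part of the noise is $\varepsilon\dot\zeta+2\dot\varepsilon\zeta$. The ordering of the operators in this product affects only its mean. Wick's theorem now gives the third cumulant at order $\alpha'^2$,
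\begin{equation}\label{third}
 \vev{\zeta_1\zeta_2\zeta_3}_c=\sum_{\rm perms}\Big[\vev{\varepsilon_1\zeta_2}\,\partial_{s_1}\vev{\zeta_1\zeta_3}
 +2\,\big(\partial_{s_1}\vev{\varepsilon_1\zeta_2}\big)\vev{\zeta_1\zeta_3}\Big].
\end{equation}
The sum is over the six permutations of the labels, and every contraction keeps the operator order of the left hand side. Equations (\ref{noise}), (\ref{eps}) and (\ref{third}) hold for any mass and any trajectory.

In the heavy quark limit the result is a single integral. There $G=O(R_c)$ and $q\to G/2$, while $P$ and $\zeta$ are $O(R_c^{-2})$ and $\delta b=O(R_c^{-3})$. The first term of (\ref{eps}) is therefore suppressed by $1/R_c$.

All the remaining expressions are covariant under reparametrizations, with $\varepsilon$ a vector field and $P,\zeta$ quadratic differentials. We can thus evaluate them in the coordinate $V$, where $G$ is a difference of coordinates. Write $G_1=G(\tau_1,\tau)$, $G_{12}=G(\tau_1,\tau_2)$ and so on. The integral
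\begin{equation}
 \int_{V'}^{V_1}dV\,\frac{(V_1-V)(V-V')}{(V-V_2)^4}=\frac{(V_1-V')^3}{6\,(V_1-V_2)^2(V'-V_2)^2}
\end{equation}
gives, with $\varepsilon$ in units of $\tau$,
\begin{equation}
 \vev{\varepsilon_1\CR_2}=\frac1{4\pi}\int_0^{\tau_1}d\tau\,\mathcal P(\tau)\,\frac{G_1^4}{G_{12}^2G_2^2}.
\end{equation}
Inserting this in (\ref{third}) and using $G_1-G_2=G_{12}$, which holds in the coordinate $V$, we obtain
\begin{equation}\label{thirdheavy}
 \vev{\CR_1\CR_2\CR_3}_c=-\frac{3}{\pi^3\alpha'}\sum_{\rm perms}\int_0^{\tau_1}d\tau\,\mathcal P(\tau)\,
 \frac{G_1^3}{G_2^2\,G_{12}^2\,G_{13}^4}\left(\frac{G_2}{G_{12}}+\frac{G_3}{G_{13}}\right).
\end{equation}
The $i0$ prescription follows the operator order, with $\tau$ ordered like the upper limit of its integral. By (\ref{heavy}), the source $\mathcal P$ of the skewness is proportional to the mean dissipative force.

\section{Displacement Square}\label{sec:disp}

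\subsection{Position of the Brownian particle}

Let the force be any function of $\bar t$. We write (\ref{langevin}) in the time $\hat t$, using $d\hat t=\cosh y\,ds$, and linearize around the mean trajectory:
\begin{equation}
 \frac{d\,\delta y}{d\hat t}=-g\,\delta y+\frac{\zeta}{\cos\theta\cosh y},\qquad
 \frac{d\,\delta\hat x}{d\hat t}=\frac{\delta y}{\cosh^2y},\qquad
 g=-\frac1{\cos\theta}\,\partial_y\frac{h\sin\theta+j}{\cosh y}.
\end{equation}
The response of the position to the noise at time $s$ is
\begin{equation}\label{W}
 W(\hat t,s)=\frac1{\cos\theta(s)}\int_{\hat t(s)}^{\hat t}\frac{dt'}{\cosh^2y(t')}\,
 \exp\Big(-\int_{\hat t(s)}^{t'}g\,dt''\Big)
\end{equation}
for $\hat t>\hat t(s)$, and zero otherwise. With $\Delta W(s)=W(\hat t_2,s)-W(\hat t_1,s)$, the displacement square about the mean trajectory is
\begin{equation}\label{msd}
 \big\langle[\delta\hat x(\hat t_2)-\delta\hat x(\hat t_1)]^2\big\rangle
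 =12\alpha'\int ds\,ds'\,\frac{\Delta W(s)\,\Delta W(s')}{[G(s,s')-i0]^4}.
\end{equation}

The zero point motion of the string makes this expression logarithmically divergent for sharply defined times, as it does in equilibrium~\cite{deBoer,Atmaja}. We understand each position to be averaged over a short time with a smooth weight, which makes (\ref{msd}) finite. The fluctuation of the angle at fixed $t$ follows from the boost back to the original frame,
\begin{equation}\label{boost}
 \delta\phi=\frac{\delta\hat x}{\gamma R_c(1+w\bar v)},\qquad dt=\gamma(1+w\bar v)\,d\bar t .
\end{equation}

\subsection{Constant force}

Under a constant force the quark approaches the steady state (\ref{drag}), whose angular velocity is $\Omega=(\bar v+w)/(1+w\bar v)$. There $b^2=h^2-j^2$ and $h=B(1-\bar v^2)\cosh^2y$. The noise is (\ref{eqnoise}) with $\kappa$ replaced by $\kappa_*$, where
\begin{equation}
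 \kappa_*^2=b^2-1=\kappa^2(1+\bar v^2)\cosh^2y .
\end{equation}
One also finds $\partial_y(h\sin\theta+j)=-\kappa_*^2/h$. Hence $\delta\dot y=-\Gamma_*\delta y+\zeta/\cos\theta$ with $\Gamma_*=\kappa_*^2/b$. Over a time $t$, equation (\ref{msd}) becomes
\begin{equation}\label{steady}
 \vev{\Delta\phi^2}=\frac{8\alpha'}{\left[\gamma R_c(1+w\bar v)\cos\theta\cosh y\right]^2}
 \int_0^\infty\frac{d\omega}\omega\,\frac{\omega^2+\kappa_*^2}{\omega^2+\Gamma_*^2}\,
 \coth\frac{\pi\omega}{\kappa_*}\,\sin^2\frac{\omega s}2 ,
\end{equation}
where $s=N_ct/[\gamma(1+w\bar v)\cosh y]$ and the time averaging cuts off large $\omega$.

At late times the integral is dominated by small $\omega$, where we can use $\int_0^\infty d\omega\,\omega^{-2}\sin^2(\omega s/2)=\pi s/4$. This gives $\vev{\Delta\phi^2}\approx2Dt$ with
\begin{equation}\label{D}
 D=\frac{\alpha'(1-\bar v^2)^2}{a\,\gamma^3(1+w\bar v)^3\sqrt{1+\bar v^2}}
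 =\frac{\alpha'\,(1-\Omega^2)^2}{\sqrt{M(1+\Omega^2)-2J\Omega}} .
\end{equation}
The diffusion constant does not depend on the mass.

These formulas provide two checks. At the terminal angular velocity $\Omega=w$, dropping the zero point part of the $\coth$ in (\ref{steady}) reproduces the regularized displacement square of~\cite{Atmaja}, and (\ref{D}) gives its value $D=2\pi\alpha'T/r_+^2$. For $J=0$, equation (\ref{D}) agrees with the ratio of worldsheet temperature to friction coefficient in~\cite{Takeda}.

\subsection{Free quark}

Now let the force be switched off, leaving the quark with local velocity $v_0$. We measure times from the moment of release. For $\theta=0$, equation (\ref{langevin}) implies the exact relations
\begin{equation}
 \dot v=-\Gamma v+(1-v^2)\,\zeta,\qquad
 \frac d{ds}\Big(\hat x+\frac{\arcsin v}\Gamma\Big)=\frac{\sqrt{1-v^2}}\Gamma\,\zeta .
\end{equation}
The mean velocity is $v=v_0e^{-\Gamma s}$. Before it reaches the terminal angular velocity, the quark slips through the fluid by the angle
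\begin{equation}
 \Delta(\phi-wt)=\frac{N_c}{a\,r_+}\arcsin v_0,\qquad |v_0|<1-\frac{a^2}{R_c^2},
\end{equation}
where the bound is (\ref{speed}).

Both ingredients of the displacement square can be found in closed form. Since $g=\Gamma\cosh y$ and $dy/d\hat t=-\Gamma\sinh y$, the response (\ref{W}) is
\begin{equation}\label{Wfree}
 W\big(\hat t(s_1),s\big)=\frac{\sqrt{1-v(s)^2}}\Gamma\,\Big(1-e^{-\Gamma(s_1-s)}\Big).
\end{equation}
For the noise, put $z=v^2$ and $\varrho=R_c/a=\kappa/\Gamma$. Then $\dot z=-2\Gamma z$ and $b=B+\Gamma z/(1-z)$, so (\ref{hill}) becomes
\begin{equation}\label{hyper}
 (z\partial_z)^2p=\frac1{16}\left[\varrho^2\,\frac{1+z}{1-z}+\frac{z(z-4)}{(1-z)^2}\right]p .
\end{equation}
This equation has three regular singular points. The exponents are $\pm\varrho/4$ at $z=0$, $\frac14$ and $\frac34$ at $z=1$, and $\pm\frac i4\sqrt{\varrho^2-1}$ at infinity. With $A=\frac14(1+\varrho+i\sqrt{\varrho^2-1})$, two solutions are
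\begin{align}
 p_1&=z^{\varrho/4}(1-z)^{1/4}\;{}_2F_1\big(A,A^*;\tfrac12;1-z\big),\nonumber\\
 p_2&=z^{\varrho/4}(1-z)^{3/4}\;{}_2F_1\big(A+\tfrac12,A^*+\tfrac12;\tfrac32;1-z\big).
\end{align}
Their Wronskian in $s$, evaluated at $z\to1$, is $\Gamma$. After the release we therefore have
\begin{equation}\label{Gfree}
 G(s,s')=\frac{p_2(s)\,p_1(s')-p_1(s)\,p_2(s')}\Gamma .
\end{equation}
Equations (\ref{msd}), (\ref{Wfree}) and (\ref{Gfree}) describe the spreading of a decelerating quark at any mass and any velocity.

For $\varrho\gg1$ at fixed $v_0$, the first term in (\ref{hyper}) dominates. The relaxation time $1/\Gamma$ is then longer than the correlation time of the noise by a factor of order $\varrho$. On the scale $1/\Gamma$ the noise is white, with strength $2\alpha'\kappa^3(\cosh2y)^{3/2}$. Let us measure the displacement from the classical trajectory with the same initial position and velocity, both averaged over a time $1/\kappa$. At leading order in $1/\varrho$,
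\begin{equation}\label{relUO}
 \vev{\delta\bar x(\bar t)^2}=\frac{2\alpha'}a\int_0^{\bar t}dt'\,\big(1+v(t')^2\big)^{3/2}
 \left(1-\frac{v(\bar t)}{v(t')}\right)^2 .
\end{equation}
For $v_0\to0$ this is the formula of Uhlenbeck and Ornstein~\cite{UO} at fixed initial velocity.

Equation (\ref{relUO}) is what one would get by using the constant velocity noise at the instantaneous velocity. This approximation is not uniform in $v_0$. For the fastest release allowed by (\ref{speed}) we have $1-z\approx2/\varrho^2$, and the second term in (\ref{hyper}) is $-3/4$ times the first. The correction is then of order one however heavy the quark is, and (\ref{Gfree}) must be used.

\section{Discussion and Conclusion}

We have derived the relativistic nonlinear Langevin equation for a quark in the fluid dual to the rotating BTZ black hole. The drag in (\ref{langevin}) is local and is given by the extrinsic curvature of the cutoff surface. The random force is not an additive white noise with a velocity dependent strength. It is the equilibrium noise transformed by the reparametrization (\ref{clock}). We obtained its two point function (\ref{noise}) and its third cumulant (\ref{third}) on arbitrary trajectories. The displacement square of~\cite{Atmaja} is the case $y=\theta=0$ of (\ref{msd}).

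The factor $(1-w^2)^{3/2}$ found there in the ballistic regime is kinematic. In the rest frame of the fluid the temperature is $\gamma T$ and the ballistic law is $\vev{\delta\bar x^2}=\gamma T\,\bar t^{\,2}/m$. The boost (\ref{boost}) turns this into $Tt^2/\gamma^3m$. Thus $\gamma^3m$ is the longitudinal mass of a relativistic particle, in agreement with~\cite{Atmaja2}.

Our results have three limitations. First, the string is a probe and its mass is set by a cutoff surface. Second, each cumulant is computed at its leading order in $\alpha'$. We have not computed the fourth and higher cumulants, which are known at constant velocity in $\mathcal N=4$ plasma~\cite{RSW1}. Third, the conservation of $Q$ uses the constant curvature of the BTZ metric. For higher dimensional or charged black holes the curvature gives a source in the Codazzi equation, so that ingoing waves scatter into outgoing ones and the drag acquires memory. It would be interesting to treat this source as a perturbation of the present solution.

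\appendix
\section{Outgoing Rays}\label{app}

We show that on the worldsheet (\ref{ws}) every outgoing ray that reaches the quark comes from outside the horizon of the initial equilibrium string. Put
\begin{equation}
 c=\cos\theta,\qquad \beta=h+j\sin\theta,\qquad \mu=c\,\lambda .
\end{equation}
Eliminating $\dot y$ from $b$ by means of (\ref{langevin}) with $\zeta=0$ gives $b=(\beta-\dot c)/c$. The ray equation $\dot\lambda=-f/2$ becomes
\begin{equation}\label{mu}
 -\dot\mu=\frac{c^2-2\beta\mu+\mu^2}{2c}.
\end{equation}
For every $y$ we have
\begin{equation}\label{beta}
 \beta=H+\frac\Gamma2\big(\cosh2y-\sin\theta\sinh2y\big)\ge H+\frac\Gamma2\,c .
\end{equation}

Follow the ray backwards in time, starting from $\mu=0$ at time $s$. At $\mu=0$ the right hand side of (\ref{mu}) is positive, so $\mu$ becomes positive and stays so. At $\mu=\lambda_h=B-\kappa<1$, the numerator is at most
\begin{equation}
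 c^2-(2H+\Gamma c)\lambda_h+\lambda_h^2 .
\end{equation}
This is a convex function of $c$. At $c=0$ it equals $\lambda_h(\lambda_h-2H)<0$, and at $c=1$ it equals $1-2B\lambda_h+\lambda_h^2=0$. It is therefore nonpositive for $0<c\le1$. The comparison principle for first order equations then gives
\begin{equation}\label{trap}
 0<\mu(s')<\lambda_h\qquad\text{for all }s'<s .
\end{equation}
For $s'\le0$ we have $\mu=\lambda$, so the ray lies between the cutoff and the horizon. Hence $\sigma(s)$ is finite and $p_-$ never vanishes.

The same estimate controls the memory of the noise. By (\ref{pq}), the function $q(s,s')$ of (\ref{qdef}) satisfies $\partial_{s'}\ln q=-(b-\lambda)/2$ with $q(s,s)=1$. Using (\ref{beta}), (\ref{trap}), $H>\lambda_h$ and $c\le1$,
\begin{equation}
 b-\lambda=\frac{\beta-\mu-\dot c}c\ \ge\ \frac{H-\lambda_h}c+\frac\Gamma2-\frac{\dot c}c\ \ge\ \kappa-\frac{\dot c}c .
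\end{equation}
Integrating,
\begin{equation}
 q(s,s')\ge\sqrt{\frac{c(s')}{c(s)}}\;e^{\kappa(s-s')/2},
\end{equation}
and so $G=2\lambda q>0$ for $s>s'$.

Finally, $c$ is bounded below by assumption, and $\beta$ is bounded because $y$ is. The inequality $-\dot\mu\ge c/2-\beta\mu/c$, which follows from (\ref{mu}), then keeps $\mu$ above a positive constant for $s-s'\ge1$. In that range $G\ge{\rm const}\times e^{\kappa(s-s')/2}$, and the correlator (\ref{noise}) is $O(e^{-2\kappa(s-s')})$.

\end{document}
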